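# A short proof of the stability theorem for quasi-entropy solutions of scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marconi, Radici and Stra proved a weighted $L^1$ stability estimate for approximate entropy solutions of two scalar conservation laws whose fluxes depend on time and space. We give a short, self-contained proof under the same hypotheses. After doubling the variables, the difficult terms form a single partial divergence, which is bounded by the divergence theorem. The resulting estimate is also sharper: the Grönwall term of the original disappears.

## 1. Known results and what is new

Kružkov [Kr] proved $L^1$ stability of entropy solutions by doubling the variables. Kuznetsov [Ku] and Bouchut–Perthame [BP] extended the method to approximate solutions for fluxes $P(u)$. Chainais-Hillairet [CH] obtained error estimates for finite volume schemes with a flux $P(t,x,u)$.

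Dependence of exact solutions on the flux was studied by Lucier [Lu] and in [BP] for homogeneous fluxes, and by Karlsen–Risebro [KR] for product fluxes. Colombo–Mercier–Rosini [CMR] and Lécureux-Mercier [LM] treated general, sufficiently smooth fluxes. Beckers–Friedrich [BF] recently proved a Kuznetsov-type lemma for nonlocal systems, with smoother fluxes and one exact solution.

The Stability Theorem of Marconi, Radici and Stra [MRS, §2.1], restated below as Theorem A, allows two approximate solutions and two general fluxes that are merely integrable in time. Theirs is the only proof of it that I know. It proceeds as follows:

1. Mollify both fluxes and estimate the resulting errors in the entropy inequalities.
2. Smooth the absolute value and derive new entropy inequalities.
3. Double the variables, carrying both regularization parameters.
4. Apply Vol'pert's $BV$ chain rule and estimate the diffuse and jump parts separately, using a case analysis of the smoothed entropy flux.

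**What is new.** The proof below keeps only the doubling of variables, applied directly to the given inequalities. We group the mixed flux term with part of the zero-order term and integrate in the second space variable first. The result has the form $(\operatorname{div}_xG)(x,u(x))$ for a single vector field $G(x,\xi)$ that is Lipschitz in $\xi$. An elementary lemma bounds its integral by $\operatorname{Lip}_\xi(G)\operatorname{TV}(u)$.

Items 1, 2 and 4 are thus replaced by one mollification inside that lemma, where neither time nor entropy appears. No structure theory of $BV$ functions is needed. The grouping also keeps a cancellation that is lost in [MRS], and so gives the stronger Theorem B.

The midpoint test function is Kružkov's and the choice of scale is Kuznetsov's; both are used in [MRS]. The idea of playing the Lipschitz continuity of the Kružkov flux against the total variation is classical for homogeneous and product fluxes [Lu, BP, KR].

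## 2. Statement

### Fluxes and solutions

A *flux* is a measurable map $P:[0,T)\times\mathbb R^n\times[0,\infty)\to\mathbb R^n$, written $P(t,x,\xi)$, which together with its distributional partial divergence $p=\operatorname{div}_xP$ satisfies:

- **(F1)** $P(\cdot,\cdot,0)$ and $p(\cdot,\cdot,0)$ belong to $L^1_{\rm loc}([0,T)\times\mathbb R^n)$.
- **(F2)** On bounded sets of $(x,\xi)$, the functions $P,p$ are Lipschitz in $\xi$, and $\partial_\xi P,p$ are Lipschitz in $x$. As functions of $t$, the Lipschitz constants belong to $L^1_{\rm loc}([0,T))$.

These are assumptions (A1)–(A5) of [MRS]. We write $P_{t,x}=P(t,x,\cdot)$, and similarly for other functions. For a scalar or vector function $F$ of one variable, put
$$[F](\xi,\zeta)=\operatorname{sgn}(\xi-\zeta)\,\bigl(F(\xi)-F(\zeta)\bigr),\qquad \operatorname{sgn}0=0 .$$

Let $\mu_i=\mu_{i,t}\,dt$, $i=0,1$, be nonnegative locally finite measures on $[0,T)\times\mathbb R^n$. A nonnegative, locally bounded $u\in C([0,T);L^1_{\rm loc}(\mathbb R^n))$ is a *$(\mu_0,\mu_1)$-quasi-entropy solution* for $P$ if
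$$
\iint\Bigl(|u-c|\,\partial_t\phi+[P_{t,x}](u,c)\cdot\nabla\phi-\operatorname{sgn}(u-c)\,p_{t,x}(c)\,\phi\Bigr)dx\,dt
\ \ge\ -\int\phi\,d\mu_0-\int|\nabla\phi|\,d\mu_1
\tag{1}
$$
for all $c\ge0$ and all $0\le\phi\in C^1_c((0,T)\times\mathbb R^n)$.

### Standing hypotheses

Let $u$ be as above. Let $v$ be a $(\nu_0,\nu_1)$-quasi-entropy solution for a flux $Q$, and put $q=\operatorname{div}_xQ$.

Let $0\le\Theta\in C^1([0,T)\times\mathbb R^n)$ have compact support in $x$ for each $t$, and let $\Omega_t$ be the open $1$-neighbourhood of $\operatorname{supp}\Theta(t,\cdot)$. Let $R,B:[0,T)\to[0,\infty)$ be nondecreasing. The symbols $\operatorname{Lip}_x$ and $\operatorname{Lip}_\xi$ denote partial Lipschitz constants on $\Omega_t\times[0,R(t)]$. Assume that for all $t$
$$
u(t),v(t)\le R(t)\ \text{ on }\Omega_t,\qquad
\operatorname{TV}_{\Omega_t}u(t),\ \operatorname{TV}_{\Omega_t}v(t)\le B(t),
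$$
and that
$$
\partial_t\Theta+\operatorname{Lip}_\xi Q(t)\,|\nabla\Theta|\le0 .
\tag{2}
$$

### Notation

Fix $0\le t_1<t_2<T$ and put $I=(t_1,t_2)$. Define
$$
E(t)=\int|u-v|\,\Theta\,dx,\qquad M_i=\int_I(\mu_{i,t}+\nu_{i,t})(\Omega_t)\,dt .
$$
The distance between the fluxes is measured by
$$
\delta(t,x)=\max_{[0,R(t)]}|p_{t,x}-q_{t,x}|,\qquad
\ell(t,x)=\operatorname{Lip}_{[0,R(t)]}(P_{t,x}-Q_{t,x}).
$$
Both are continuous in $x$ by (F2). Put also
$$
\bar\ell(t)=\operatorname{Lip}_\xi(P-Q)(t),\qquad K(t)=\operatorname{Lip}_x\,p(t),\qquad L(t)=\operatorname{Lip}_x\,\partial_\xi Q(t),
$$
$$
\theta_0=\sup\Theta,\qquad\theta_1=\sup|\nabla\Theta|,\qquad m=\sup_t\int\Theta\,dx .
$$
The last three suprema are over $t\in[t_1,t_2]$. Taking them over $[0,T)$, as in [MRS], only enlarges the bounds below.

Finally, fix a smooth probability density $\omega$ supported in the unit ball of $\mathbb R^n$, and set $c_n=\|\nabla\omega\|_{L^1}$.

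**Theorem A** (Marconi–Radici–Stra). *With $\kappa=3\operatorname{Lip}_\xi p+\operatorname{Lip}_\xi q$,*
$$
\begin{aligned}
E(t_2)-E(t_1)\le{}&\int_I\kappa E\,dt+\int_I\!\int\delta\,\Theta\,dx\,dt+2B(t_2)\int_I\|\ell\Theta\|_{L^\infty_x}\,dt+\theta_0M_0+\tfrac12\theta_1M_1\\
&+C\min\{M_1^{1/2},1\}+c_n\theta_0\max\{M_1^{1/2},M_1\},
\end{aligned}
$$
*where*
$$
C=\theta_0B(t_2)\Bigl(2+\int_I(\kappa+2L)\Bigr)+m\int_IK+\theta_1B(t_2)\int_I\bar\ell+\frac{\theta_1}2\int_I\!\int_{\Omega_t}\delta .
$$

We prove the following.

**Theorem B.** *For every $\beta\in(0,1]$,*
$$
\begin{aligned}
E(t_2)-E(t_1)\le{}&\int_I\!\int\delta\,\Theta\,dx\,dt+B(t_2)\int_I\|\ell\Theta\|_{L^\infty_x}\,dt+\theta_0M_0+\tfrac12\theta_1M_1\\
&+C_*\beta+c_n\theta_0\frac{M_1}{\beta},
\end{aligned}
\tag{3}
$$
*where*
$$
C_*=\theta_0B(t_2)\Bigl(2+\int_IL\Bigr)+m\int_IK+\frac{\theta_1}2B(t_2)\int_I\bar\ell+\frac{\theta_1}2\int_I\!\int_{\Omega_t}\delta .
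$$

**Theorem B implies Theorem A.** We have $C_*\le C$ and $\kappa E\ge0$. If $M_1>0$, take $\beta=\min\{M_1^{1/2},1\}$, so that $M_1/\beta=\max\{M_1^{1/2},M_1\}$. If $M_1=0$, let $\beta\to0$.

## 3. Elementary tools

The bracket $[F](\xi,\zeta)$ is linear in $F$, symmetric in $(\xi,\zeta)$, and bounded by $2\sup|F|$. As a function of $\xi$, it vanishes at $\zeta$ and equals $\pm(F(\xi)-F(\zeta))$ on each side of $\zeta$. Hence
$$
[F]\text{ is }\operatorname{Lip}(F)\text{-Lipschitz in each variable},\qquad |[F](\xi,\zeta)|\le\operatorname{Lip}(F)\,|\xi-\zeta| .
\tag{4}
$$

We use only two basic facts about total variation [AFP, Ch. 3]. Let $S$ be a compact subset of an open set $\Omega$, and let $w_\varepsilon$ be the mollification of $w$ at scale $\varepsilon$. If $\varepsilon,|h|<\operatorname{dist}(S,\Omega^c)$, then
$$
\int_S|\nabla w_\varepsilon|\,dx\le\operatorname{TV}_\Omega w,\qquad
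\int_S|w(x+h)-w(x)|\,dx\le|h|\operatorname{TV}_\Omega w .
\tag{5}
$$

The next lemma is a nonlinear form of the inequality defining total variation, which is the case $G(x,\xi)=\xi X(x)$.

**Lemma.** *Let $\Omega\subset\mathbb R^n$ be open and let $w:\Omega\to[0,R]$ have finite total variation. Let $G:\mathbb R^n\times[0,R]\to\mathbb R^n$ vanish for $x$ outside a compact subset of $\Omega$. Suppose that $G$ and its distributional partial divergence $g=\operatorname{div}_xG$ are continuous, and that $G$ is $\Lambda$-Lipschitz in $\xi$. Then*
$$\int_\Omega g(x,w(x))\,dx\le\Lambda\operatorname{TV}_\Omega w .$$

*Proof.* Extend $G$ and $g$ to $\xi\in\mathbb R$ by their values at the nearest endpoint of $[0,R]$, and mollify in $(x,\xi)$. Then $\operatorname{div}_xG_\varepsilon=g_\varepsilon$ and $|\partial_\xi G_\varepsilon|\le\Lambda$. For small $\varepsilon$, the smooth field $x\mapsto G_\varepsilon(x,w_\varepsilon(x))$ is supported in a fixed compact set $S\subset\Omega$, so its divergence has integral zero. By (5),
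$$
\int_S g_\varepsilon(x,w_\varepsilon)\,dx=-\int_S\partial_\xi G_\varepsilon(x,w_\varepsilon)\cdot\nabla w_\varepsilon\,dx\le\Lambda\operatorname{TV}_\Omega w .
$$
As $\varepsilon\to0$, $g_\varepsilon\to g$ uniformly and $w_\varepsilon\to w$ almost everywhere. Dominated convergence gives the claim. ∎

## 4. Proof of Theorem B

Let $\omega_\beta=\beta^{-n}\omega(\cdot/\beta)$ and put
$$
\psi(t,x,y)=\Theta\Bigl(t,\frac{x+y}2\Bigr)\omega_\beta(x-y),\qquad
E_\beta(t)=\iint|u(t,x)-v(t,y)|\,\psi\,dx\,dy .
$$
The support of $\psi(t,\cdot,\cdot)$ is a compact subset of $\Omega_t\times\Omega_t$ on which $|x-y|\le\beta$. For $t\in[t_1,t_2]$, the definition gives
$$
\int\psi\,dy\le\min\Bigl\{\theta_0,\ \Theta(t,x)+\frac{\beta\theta_1}2\Bigr\},\qquad
\int|\nabla_x\psi|\,dy\le\frac{\theta_1}2+\frac{c_n\theta_0}\beta ,
\tag{6}
$$
and the same bounds hold with $x$ and $y$ exchanged. By (2), $\partial_t\Theta\le0$, so the bounded sets $\Omega_t$ decrease with $t$.

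### Step 1. Doubling the variables

Write $u=u(t,x)$, $v=v(s,y)$ and $\psi=\psi(t,x,y)$. Brackets without arguments are evaluated at $(u,v)$. Define
$$
\begin{aligned}
H(t,s,x,y)={}&|u-v|\,\partial_t\psi+[P_{t,x}]\cdot\nabla_x\psi+[Q_{s,y}]\cdot\nabla_y\psi\\
&+[p_{t,x}]\,\psi+|p_{t,x}(u)-q_{s,y}(u)|\,\psi ,
\end{aligned}
$$
and let $\mathcal M=\theta_0M_0+(\theta_1/2+c_n\theta_0/\beta)M_1$. We claim that
$$
E_\beta(t_2)-E_\beta(t_1)\le\int_I\iint H(t,t,x,y)\,dx\,dy\,dt+\mathcal M .
\tag{7}
$$

Take $\chi\in C_c^\infty(I;[0,1])$ and a smooth probability density $\rho_\gamma$ supported in $(0,\gamma)$, where $\gamma<\operatorname{dist}(\operatorname{supp}\chi,\partial I)$. Set
$$\phi=\chi(t)\,\psi(t,x,y)\,\rho_\gamma(t-s).$$
Apply (1) to $u$ with $c=v(s,y)$ and integrate in $(s,y)$. Apply the corresponding inequality to $v$ with $c=u(t,x)$ and integrate in $(t,x)$. Add the two results.

On the support of $\phi$ we have $s,t\in I$, $x\in\Omega_t$ and $y\in\Omega_t\subset\Omega_s$. By (6), the four measure terms therefore total at most $\mathcal M$. The time derivatives combine to $(\partial_t+\partial_s)\phi=\rho_\gamma\,\partial_t(\chi\psi)$. The zero-order terms satisfy
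$$
\begin{aligned}
\operatorname{sgn}(u-v)\bigl(q_{s,y}(u)-p_{t,x}(v)\bigr)
&=[p_{t,x}]+\operatorname{sgn}(u-v)\bigl(q_{s,y}(u)-p_{t,x}(u)\bigr)\\
&\le[p_{t,x}]+|p_{t,x}(u)-q_{s,y}(u)| .
\end{aligned}
$$
Consequently
$$
\iiiint\rho_\gamma(t-s)\Bigl(\chi'(t)\,|u-v|\,\psi+\chi(t)\,H\Bigr)dx\,dy\,ds\,dt\ \ge\ -\mathcal M .
\tag{8}
$$

We now let $\gamma\to0$. Choose $r$ with $u,v\le r$ on $I\times\Omega_0$. Let $k\in L^1(I)$ bound the $\xi$-Lipschitz constants of $P,Q,p,q$ on $\Omega_0\times[0,r]$, and put
$$\Delta(t,s,y)=\max_{[0,r]}\bigl(|Q_{s,y}-Q_{t,y}|+|q_{s,y}-q_{t,y}|\bigr).$$
In $H$, replace $s$ by $t$ first in $Q,q$ and then in $v$. By (4), for a constant $A$ depending only on $\psi$,
$$
|H(t,s,x,y)-H(t,t,x,y)|\le A\Bigl(\Delta(t,s,y)+(1+k(t))\,|v(s,y)-v(t,y)|\Bigr).
$$
Put $s=t-h$ and integrate over $t\in\operatorname{supp}\chi$ and $x,y\in\Omega_0$. Both terms on the right tend to $0$ as $h\to0$:

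- Restricting the maximum in $\Delta$ to a finite $\varepsilon$-net of $[0,r]$ changes it by at most $2\varepsilon(k(s)+k(t))$. At each point of the net, continuity of translations in $L^1$ applies. Let $h\to0$ and then $\varepsilon\to0$.
- For the second term, $v:[t_1,t_2]\to L^1(\Omega_0)$ is uniformly continuous and $k$ is integrable.

The continuity of $v$ also handles the $\chi'$ term in (8). In the limit we obtain
$$
-\int_I\chi'E_\beta\,dt\le\int_I\chi\iint H(t,t,x,y)\,dx\,dy\,dt+\mathcal M .
$$
Since $E_\beta$ is continuous on $[t_1,t_2]$ and $H(t,t,x,y)$ is integrable, standard cutoffs $\chi\to\mathbf 1_I$ give (7).

### Step 2. The estimate at a fixed time

Fix $t\in I$ outside a null set, and drop it from the notation. We have $(\nabla_x+\nabla_y)\psi=\omega_\beta\nabla\Theta$, with $\Theta$ and its derivatives evaluated at $(x+y)/2$. Hence $H(t,t,x,y)=H_1+H_2+H_3$, where
$$
\begin{aligned}
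H_1&=\bigl(|u-v|\,\partial_t\Theta+[Q_y]\cdot\nabla\Theta\bigr)\,\omega_\beta,\\
H_2&=[P_x-Q_y]\cdot\nabla_x\psi+[p_x]\,\psi,\\
H_3&=|p_x(u)-q_y(u)|\,\psi .
\end{aligned}
$$

**The first term.** By (4) and (2), $H_1\le0$.

**The second term.** This is a partial divergence. For $\xi\in[0,R]$ define
$$
G(x,\xi)=\int[P_x-Q_y](\xi,v(y))\,\psi(x,y)\,dy .
$$
The sign $\operatorname{sgn}(\xi-v(y))$ inside this bracket does not depend on $x$. The product rule for distributions and Fubini's theorem therefore give
$$
g(x,\xi):=\operatorname{div}_xG(x,\xi)=\int\Bigl([P_x-Q_y](\xi,v(y))\cdot\nabla_x\psi+[p_x](\xi,v(y))\,\psi\Bigr)dy .
$$
Thus
$$\int H_2\,dy=g(x,u(x)).$$

We check the hypotheses of the Lemma. Both $G$ and $g$ vanish for $x$ outside a compact subset of $\Omega$. They are continuous because, by (F2), $[p_x](\xi,\zeta)$ and
$$[P_x](\xi,\zeta)=\int_{\min(\xi,\zeta)}^{\max(\xi,\zeta)}\partial_\xi P(x,\sigma)\,d\sigma$$
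are Lipschitz in $(x,\xi)\in\Omega\times[0,R]$, uniformly in $\zeta\in[0,R]$. On the support of $\psi$,
$$
\operatorname{Lip}(P_x-Q_y)\le\operatorname{Lip}(P_x-Q_x)+\operatorname{Lip}(Q_x-Q_y)\le\ell(x)+\beta L ,
$$
with all constants taken on $[0,R]$. By (4) and (6), $G(x,\cdot)$ has Lipschitz constant at most
$$
(\ell(x)+\beta L)\int\psi\,dy\le\|\ell\Theta\|_\infty+\tfrac12\beta\theta_1\bar\ell+\beta\theta_0L .
$$
The Lemma, with $w=u(t)$, now gives
$$
\iint H_2\,dx\,dy\le B(t_2)\Bigl(\|\ell\Theta\|_\infty+\tfrac12\beta\theta_1\bar\ell+\beta\theta_0L\Bigr).
\tag{9}
$$

**The third term.** On the support of $\psi$,
$$|p_x(u)-q_y(u)|\le|p_x(u)-p_y(u)|+|p_y(u)-q_y(u)|\le\beta K+\delta(y).$$
Using $\iint\psi\,dx\,dy=\int\Theta\,dx\le m$ and (6), we get
$$
\iint H_3\,dx\,dy\le\beta mK+\int\delta\,\Theta\,dy+\tfrac12\beta\theta_1\int_{\Omega}\delta\,dy .
\tag{10}
$$

### Step 3. The endpoints

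Substitute $x=z+h/2$ and $y=z-h/2$ in $E_\beta$. For $t\in[t_1,t_2]$, the translation bound in (5), with $S=\operatorname{supp}\Theta(t,\cdot)$, gives
$$
\begin{aligned}
|E_\beta(t)-E(t)|&\le\iint\Bigl(|u(z+\tfrac h2)-u(z)|+|v(z-\tfrac h2)-v(z)|\Bigr)\Theta(z)\,\omega_\beta(h)\,dz\,dh\\
&\le\beta\theta_0B(t_2).
\end{aligned}
$$
Replacing $E_\beta$ by $E$ in (7) therefore costs at most $2\beta\theta_0B(t_2)$. Inserting $H_1\le0$, (9) and (10) gives exactly (3). This proves Theorem B, and hence Theorem A. ∎

## 5. Two remarks

**The two leading coefficients in (3) are optimal.** Take $n=1$, $T=1$, $R=1$ and $Q=0$. Let $\Theta$ be independent of $t$, with $0\le\Theta\le1$ and $\Theta=1$ on $[0,2]$. Consider the following exact solutions.

- For $P=\xi$, $u=\mathbf 1_{[t,1+t]}$ and $v=\mathbf 1_{[0,1]}$, we have $E(t)=2t$, $B=2$, $\ell=1$ and $\delta=0$.
- For $P=-x$, $u=t$ and $v=0$, we have $E(t)=t\int\Theta$, $\ell=0$ and $\delta=1$.

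In both cases (3) becomes an equality as $\beta\to0$.

**The error measures may be singular in time.** The proof never uses the form $\mu_i=\mu_{i,t}\,dt$. Theorem B therefore holds for arbitrary nonnegative Radon measures, with
$$M_i=(\mu_i+\nu_i)\bigl(\{(t,x):t\in I,\ x\in\Omega_t\}\bigr).$$

If continuity of $u,v$ in time is also dropped, (3) still holds whenever $t_1,t_2$ are Lebesgue points of $t\mapsto(u(t),v(t))\in L^1(\Omega_0)^2$. Continuity was used only twice, both times in Step 1. For the limit $\gamma\to0$, it suffices that $t\mapsto\|v(t-h)-v(t)\|_{L^1(\Omega_0)}$ is bounded and tends to $0$ in measure, which holds for any bounded measurable $v$. For the limit $\chi\to\mathbf 1_I$, Lebesgue points suffice.

This gives the extension to general space-time measures proposed in [MRS, §1.1]. It does not cover errors involving $|\partial_t\phi|$, which [BP] allows for homogeneous fluxes.
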